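\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\def\a{\alpha}
\def\l{\lambda}
\def\ve{\varepsilon}
\def\p{\partial}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cG{\mathcal{G}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}
\def\hL{\hat{\mathcal{L}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pos}{pos}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\par\smallskip}

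\begin{document}

\title{Restrictions of the $n\times n$ AKNS hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Terng and Uhlenbeck obtained the $n\times n$ KdV and KdV-II hierarchies from two automorphisms of the loop algebra of $sl(n,\C)$. We classify all irreducible fixed algebras of groups of automorphisms of the formal loop algebra that contain the vacuum sequence and inherit the standard splitting. The discrete invariants are a decomposition $n=mk$ or $n=mk+1$, a coprime factorization $m=ds$, and a mixed radix ordering of $\Z_d$. In particular, we determine exactly which orderings of the $n$-th roots of unity give a KdV splitting. We also show that this KdV reality condition never gives a splitting for a simple Lie algebra outside type $A$.
\end{abstract}

\maketitle

\centerline{\bf Introduction}
\medskip

Many soliton equations arise by restricting the AKNS hierarchy to the loops fixed by an automorphism. If the automorphism is a rotation of the loop parameter $\l$ followed by a constant conjugation, it commutes with the projection onto non-negative powers of $\l$. The fixed algebra then inherits the splitting, and the flows restrict. The Kupershmidt-Wilson hierarchy \cite{KW} is an example. Such symmetries are the subject of Mikhailov's theory of reduction groups \cite{Mik}, in which conjugations depending on $\l$ have also been considered \cite{LM}.

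When the conjugation depends on $\l$, the fixed algebra has no evident reason to split. Terng and Uhlenbeck \cite{TU00,TU11} attached such an automorphism to an ordering of the $n$-th roots of unity. In \cite{TU11} they proved that the fixed algebra splits for two orderings, which give the $n\times n$ KdV and KdV-II hierarchies. They raised the question of other orderings, and suggested that the method might extend to other simple Lie algebras. In \cite{TU16} they proved that the first hierarchy is equivalent to the Gelfand-Dickey (GD) hierarchy.

The goal of this paper is to find every restriction of this kind. We allow any group of continuous automorphisms of the formal loop algebra, with any dependence on $\l$, and any vacuum $a\l+b$ with $a$ regular semisimple. We prove that the irreducible restrictions form an explicit list. The group is cyclic of some order $m$, and $n=mk$ or $n=mk+1$. The remaining data are a factorization $m=ds$ with $d$ and $s$ coprime, a mixed radix ordering of $\Z_d$, and a continuous parameter that affects only the matrix realization. The Kupershmidt-Wilson hierarchy has $s=n$, and both hierarchies of \cite{TU11} have $d=n$.

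This settles the question about orderings: the fixed algebra splits if and only if position in the ordering is a subadditive function on $\Z_n$. Up to rotation, there are $4, 12, 24, 124$ such orderings for $n=4,6,8,12$, and at least $2^{j(j-1)/2}$ for $n=2^j$. All of them give hierarchies equivalent to GD. For simple Lie algebras outside type $A$, no ordering works.

The hierarchies on the list are closely related to known gauge reductions. Those with $m=n$ are gauge fixed forms of the Drinfel'd-Sokolov hierarchies \cite{DS} and of their partially modified versions \cite{GHM}. The alternative $n=mk$ or $mk+1$ already occurs in the work of Feh\'er, Harnad and Marshall \cite{FHM} on regular elements. What is new here is the construction and classification of the splittings.

Section \ref{s1} defines restrictions and recalls the known examples. Section \ref{s2} constructs the list, and section \ref{s3} proves that it is complete. Section \ref{s4} treats orderings and the other simple Lie algebras.

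\section{A general method of restricting the AKNS hierarchy}\label{s1}

Let $K=\C((\l^{-1}))$ and $\cO=\C[[\l^{-1}]]$. For a vector or matrix $X$ over $K$, let $\deg X$ be the highest power of $\l$ in $X$, let $\pi_+X$ be its polynomial part, and let $\pi_-X=X-\pi_+X$. A complex subspace $W$ is {\it split\/} if $\pi_+W\subset W$. Then $W=W_+\oplus W_-$, where $W_\pm=\pi_\pm W$.

A {\it vacuum\/} is an element $J=a\l+b\in sl(n,K)$, where $a,b$ are constant and $a$ has distinct eigenvalues $a_i$. By Hensel's lemma, $J$ has eigenvalues $\xi_i\in a_i\l+\cO$. Its eigenprojections $P_i$ lie in $M_n(\cO)$, and their constant terms are the eigenprojections of $a$. The {\it vacuum sequence\/} consists of the traceless parts $J_j$ of $J^j$, $j\ge1$.

\begin{defn}
A {\it restriction\/} with vacuum $J$ is the fixed algebra $\cL$ of a non-trivial group $\Gamma$ of $\l^{-1}$-adically continuous automorphisms of the complex Lie algebra $sl(n,K)$, such that
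\begin{enumerate}
\item $J_j\in\cL$ for all $j\ge1$,
\item $\cL$ is split,
\item $\cL$ is irreducible, i.e., it preserves no $K$-subspace of $K^n$ other than $0$ and $K^n$.
\end{enumerate}
\end{defn}

\begin{prop}\label{cyc}
Let $\cL$ be a restriction. Then $\Gamma$ is cyclic of some order $m\geq2$. It has a generator $\sigma$ that extends to a ring automorphism of $M_n(K)$ with
$$\sigma(\l)\in\a\l+\cO,\qquad \a=e^{2\pi i/m}.$$
We have $n=mk+\ve$ with $\ve\in\{0,1\}$. The fixed field $F\subset K$ and the fixed ring $\hL=\cL\oplus F\subset M_n(K)$ are split.
\end{prop}

\begin{proof}
The centroid of $sl(n,K)$ is $K$. So each element of $\Gamma$ is semilinear with respect to an automorphism $\psi$ of $K$, which by continuity substitutes a series of degree one for $\l$. By the description of the $K$-linear automorphisms \cite[Ch.~IX, X]{Jac}, the element has one of the forms
$$X\mapsto\gamma\psi(X)\gamma^{-1},\qquad X\mapsto-\gamma\psi(X)^t\gamma^{-1},\qquad \gamma\in GL(n,K).$$
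A map of the second form that fixes $J$ sends $J_2$ to $-J_2$, and $J_2\ne0$ if $n\ge3$. If $n=2$, the second form reduces to the first. Hence $\Gamma$ acts on the ring $M_n(K)$.

If $\psi$ is trivial, then $\gamma$ commutes with $\cL$. It has an eigenvalue in $K$ because it commutes with $J$, so it is a scalar by (3). Thus $\Gamma$ acts faithfully on $K$. It permutes the $\xi_i$, and a substitution that fixes an element of degree one is trivial. So $\Gamma$ is finite. A non-trivial substitution with $\psi(\l)\in\l+\cO$ has infinite order, so the leading coefficient of $\psi(\l)$ embeds $\Gamma$ in $\C^*$. This gives $\sigma$. The set $\{a_i\}$ is stable under multiplication by $\a$, so it consists of $k$ orbits of size $m$ and possibly $0$.

Let $P$ be the sum of the $P_i$ over one orbit of size $m$, and let $X\in\cL$ be the traceless part of $PJ^{m-1}$. Then $z=\tr(J\pi_+X)$ is a polynomial in $\l$ that lies in $F$. It is congruent to $\tr(PJ^m)$ modulo $\cO$, so it has degree $m$. Hence $F=\C((z^{-1}))$, which is split.
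\end{proof}

By Galois descent, $\hL$ is an {\it $F$-form\/} of $M_n(K)$: an $F$-basis of $\hL$ is a $K$-basis of $M_n(K)$.

\head{Restricted flows}

We recall the construction in \cite[\S1]{TU11}. Let $u(x)$ take values in the image of $\ad(a)$. One solves recursively for $M\in I+\l^{-1}M_n(\cO)$ such that $M^{-1}(\p_x-J-u)M-\p_x$ commutes with $J$. The coefficients of $Q=MJM^{-1}$ are differential polynomials in $u$, and the AKNS flows with vacuum $J$ are
\begin{equation}\label{flow}
u_{t_j}=[\p_x-(J+u),\,\pi_+(Q^j)]=\pi_+[J,\pi_-(Q^j)].
\end{equation}
The recursion uses only products, derivatives, the projections onto the kernel and image of $\ad(J)$, and the inverse of $\ad(J)$ on its image. All of these commute with $\sigma$. So if $u$ takes values in
$$Y=\pi_+[J,\cL_-],$$
then $Q\in\cL$, and \eqref{flow} restricts to a hierarchy on $C^\infty(\mathbb{R},Y)$.

\begin{eg} {\bf The Kupershmidt-Wilson hierarchy} \cite{KW}\par
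Here $J=\diag(1,\a,\dots,\a^{n-1})\l$ and $m=n$. The automorphism is a rotation of $\l$ followed by conjugation by a cyclic permutation matrix. The space $Y$ consists of the circulant matrices with zero diagonal.
\end{eg}

\begin{eg}\label{ord} {\bf The KdV reality condition of an ordering} \cite{TU11}\par
Let $a_1,\dots,a_n$ be an ordering of the $n$-th roots of unity, $a=\diag(a_1,\dots,a_n)$, and $b=\sum e_{i,i+1}$. Factor the Vandermonde matrix $((a_j\l)^{i-1})$ as a lower unipotent matrix $\phi$ times an upper triangular matrix. Both $\phi$ and $\phi^{-1}$ are polynomial in $\l$, and
$$\phi^{-1}(e_{n1}\l^n+b)\phi=a\l+b=J.$$
(The derivation of this identity in \cite[Theorem 2.1]{TU11} does not use the ordering.) Set
$$\cL^a=\phi^{-1}\,sl(n,\C((\l^{-n})))\,\phi .$$
This is the fixed algebra of an automorphism of order $n$, and it satisfies (1) and (3). Terng and Uhlenbeck proved (2) for the ordering $1,\a,\dots,\a^{n-1}$ and, when $n$ is even, for $1,\a^2,\dots,\a^{n-2},\a,\a^3,\dots,\a^{n-1}$.
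\end{eg}

\section{Construction of the restrictions}\label{s2}

Fix $m\ge2$ and $\a=e^{2\pi i/m}$.

\begin{defn}
Let $H=H_0\subsetneq H_1\subsetneq\dots\subsetneq H_r=\Z_m$ be subgroups, with $r\ge0$. Let $m_i=[H_i:H_{i-1}]$, and let $g_i\in H_i$ generate $H_i/H_{i-1}$. Every $g\in\Z_m$ is uniquely $g_0+\sum_{i=1}^r t_ig_i$ with $g_0\in H$ and $0\le t_i<m_i$. We call
$$\ell(g)=t_1+t_2m_1+\dots+t_rm_1\cdots m_{r-1}$$
a {\it mixed radix function of type $(d,s)$}, where $s=|H|$ and $d=m/s$.
\end{defn}

\begin{lem}\label{radix}
Suppose $\ell$ induces a bijection $\Z_m/H\to\{0,\dots,d-1\}$. Then $\ell$ is a mixed radix function if and only if it is subadditive, i.e., $\ell(g+g')\le\ell(g)+\ell(g')$.
\end{lem}

\begin{proof}
Passing to the quotient, we may assume $H=0$. Let $\ell$ be mixed radix and $d'=|H_{r-1}|$. Then $\ell(v+tg_r)=\ell(v)+td'$ for $v\in H_{r-1}$ and $0\le t<m_r$. Add two such elements, with last digits $t,t'$. If $t+t'<m_r$, the inequality follows by induction on $r$. Otherwise the value of $\ell$ on the sum is less than $(t+t'-m_r+1)d'\le(t+t')d'$.

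Conversely, let $\ell$ be subadditive. If $\ell(g)=0$, then $\ell(2g)=0$, so $g=0$. Suppose a proper subgroup $H'$ of order $d'$ satisfies $\ell(H')=\{0,\dots,d'-1\}$. Let $\ell(g)=d'$, and let $m'$ be the order of $g$ modulo $H'$. The elements $v+tg$ with $v\in H'$ and $0\le t<m'$ are distinct, and
$$\ell(v+tg)\le\ell(v)+td'.$$
The right side takes each value $0,\dots,m'd'-1$ once. Since $\ell$ is injective, equality holds throughout. So we can repeat the argument with $H'+\Z g$.
\end{proof}

\head{A model algebra}

Let $E=\C((T^{-1}))$ and $F=\C((T^{-m}))$, and let $\chi$ be the automorphism $T\mapsto\a T$ of $E$. Set
$$\cA=\End_F(E)=\bigoplus_{g\in\Z_m}E\chi^g,\qquad \chi T=\a T\chi .$$
The {\it weight\/} of $\sum f_g\chi^g$ is $\max\deg_Tf_g$. A function $\eta$ on $\Z_m$ acts on $E$ by $T^i\mapsto\eta(i)T^i$, and $\chi^g$ is the function $i\mapsto\a^{gi}$. The homogeneous elements of weight $j$ are the $T^j\eta$. Let $\delta_i$ be the indicator function of $i$, so that $T\delta_i=\delta_{i+1}T$.

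For a subadditive $\ell:\Z_m\to\Z_{\ge0}$ with $\ell(0)=0$, and a divisor $d$ of $m$, set
\begin{align*}
\cA_-&=\Big\{\sum f_g\chi^g\ \Big|\ \deg_Tf_g<-\ell(g)\Big\},\qquad \cA_0=T\cA_-=\cA_-T,\\
\cA_+&=\{X\in\cA\mid X \text{ preserves } T^{id}\C[T]\text{ for all } i\in\Z\}.
\end{align*}
Then $\cA_+$ and $\cA_0$ are rings, and $\cA_-$ is an ideal in $\cA_0$. A series lies in $\cA_\pm$ if and only if its homogeneous terms do.

\begin{thm}\label{split} {\bf (Splitting Theorem)}\par
Let $\ell$ be a mixed radix function of type $(d,s)$. Then $\cA=\cA_+\oplus\cA_-$ if and only if $d$ and $s$ are coprime.
\end{thm}

\begin{proof}
Let $\bar\imath\in\{0,\dots,d-1\}$ be the residue of $i$ modulo $d$. We have $T^{-j}\eta\in\cA_+$ if and only if $\eta(i)=0$ whenever $\bar\imath<j$. We have $T^{-j}\eta\in\cA_-$ if and only if $\eta$ is a combination of the $\chi^g$ with $\ell(g)<j$. So the sum is direct and equal to $\cA$ if and only if the $js\times js$ matrices
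$$(\a^{gi})_{\ell(g)<j,\ \bar\imath<j},\qquad 1\le j\le d,$$
are invertible.

For $j=1$, both indices run over $d\Z_m$. The matrix is $(\beta^{pq})_{0\le p,q<s}$ with $\beta=\a^{d^2}$. It is invertible only if $\beta$ has order $s$, which means that $d$ and $s$ are coprime.

If they are coprime, then $\Z_m=\Z_d\times\Z_s$ as rings, and $H=0\times\Z_s$. Also $\a^{gi}=\a_1^{g'i'}\a_2^{g''i''}$, where $\a_1,\a_2$ have orders $d,s$. The $j$-th matrix is then the tensor product of the Vandermonde matrices $(\a_1^{g'i'})_{\ell(g')<j,\ 0\le i'<j}$ and $(\a_2^{g''i''})$. Each has distinct nodes.
\end{proof}

In the rest of this section $\ell$ is mixed radix, with $d$ and $s$ coprime.

\head{Realization by matrices}

The algebra $R=\cA_+\cap\cA_0$ is isomorphic to $\cA_0/\cA_-$. It has a homogeneous basis $y_g$, $g\in\Z_m$, defined by $y_g\equiv T^{-\ell(g)}\chi^g$ modulo $\cA_-$. Computing modulo $\cA_-$ gives
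\begin{gather}
Ty_g\in\a^{-g}y_gT+R,\label{Ty}\\
y_gy_{g'}\in\C^*y_{g+g'}\ \text{ if }\ell(g+g')=\ell(g)+\ell(g'),\qquad y_gy_{g'}=0\ \text{ otherwise.}\label{yy}
\end{gather}

Choose $c\in R$ and set $S=T+c$. Since $S\in T(1+\cA_-)$, we have $\cA_0T^i=RS^i\oplus\cA_0T^{i-1}$. So every $X\in\cA$ has a unique expansion $\sum_{i\le N}X_iS^i$ with $X_i\in R$. The terms with $i\ge0$ lie in $\cA_+$, and the rest lie in $\cA_-$. We identify
\begin{equation}\label{ident}
\cA=R((\l^{-1}))=K^m,\qquad \sum X_iS^i\longleftrightarrow\sum X_i\l^i .
\end{equation}
Then $\l$ is right multiplication by $S$. So left multiplication defines an embedding $\rho_c:\cA\to M_m(K)$.

\begin{prop}\label{real}
The map $\rho_c$ sends $\cA_+$ to polynomials and $\cA_-$ to series of negative degree. We have $\rho_c(T)=a_0\l+b_0$, where $a_0y_g=\a^{-g}y_g$, and $\tr\rho_c(T)=0$. Moreover, $\rho_c$ identifies $F$ with a split subfield of index $m$ in $K$, and $\rho_c(\cA)$ is an $F$-form of $M_m(K)$.
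\end{prop}

\begin{proof}
The first claim holds because $\cA_\pm R\subset\cA_\pm$. The formula for $\rho_c(T)$ follows from \eqref{Ty}, and the trace vanishes because $T$ is conjugate to $\a T$.

If $\sum_{i\le N}X_iS^i$ commutes with $S$, then $X_N$ is a scalar by \eqref{Ty}. By induction all the $X_i$ are scalars. Apply this to the central element $T^m\in\cA_+$. It follows that $\rho_c(T^m)$ is a scalar polynomial of degree $m$, which proves the claim about $F$. Finally, $\cA\otimes_FK\to M_m(K)$ is an isomorphism, because the source is simple of dimension $m^2$.
\end{proof}

The element $\omega=T^{1-d}\delta_{d-1}$ lies in $R$ and has rank one. Hence
$$U=\cA\omega=E\omega$$
is a simple $\cA$-module, and by \eqref{ident} it is an $F$-form of $K^m$. For $n=mk+\ve$ with $k\ge1$ and $\ve\in\{0,1\}$, define
$$\cL(\ell,c,k,\ve)=\{X\in sl(n,K)\mid X\text{ preserves } U^k\oplus F^\ve\}.$$

\begin{thm}\label{exist}
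Let $\kappa_1^m,\dots,\kappa_k^m$ be distinct and non-zero, and let $u_0$ be a constant in $\cL(\ell,c,k,\ve)$. Then $\cL(\ell,c,k,\ve)$ is a restriction with vacuum
\begin{equation}\label{vac}
J=\diag(\kappa_1\rho_c(T),\dots,\kappa_k\rho_c(T),0)+u_0 ,
\end{equation}
where the entry $0$ is omitted if $\ve=0$.
\end{thm}

\begin{proof}
The extension $K/F$ is cyclic. Let its Galois group act semilinearly on $K^n$, fixing $U^k\oplus F^\ve$. The stabilizer $\hL\subset M_n(K)$ of this form is the fixed ring of the induced action. It contains $J$ and spans $M_n(K)$. So we only need to show that $\hL$ is split.

The blocks of $\hL$ are $\rho_c(\cA)$, $F$, $U$, and the space $U^*$ of row vectors that map $U$ into $F$. The first two are split by Proposition \ref{real}. The third is split because $U=\rho_c(E)\omega$ and $\omega$ is a constant vector. It remains to find a constant row vector $\nu$ with $U^*=\nu\rho_c(E)$.

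For $y\in R$, let $\nu(y)$ be the value at $d-1$ of the weight zero part of $y$. This is a character of $R$, and we extend it $K$-linearly to $K^m$. Since $\cA=\sum y_gE$,
$$\Hom_F(U,\nu(U))=\nu\rho_c(\cA)=\nu\rho_c(E).$$
Comparing dimensions gives $\dim_F\nu(U)=1$. As $\delta_{d-1}=T^{d-1}\omega\in U$, it is enough to show that $\nu(\delta_{d-1})=1$.

Write $\delta_{d-1}=\sum_{i\ge0}X_iT^i$, with $X_i\in R$ homogeneous of weight $-i$, and apply both sides to $T^{d-1}\in E$. For $i\ge1$,
$$X_i(T^{d-1+i})\in T^d\C[T]\cap\C T^{d-1}=0.$$
So $\nu(X_0)=1$, while $\nu(X_i)=0$ for $i\geq1$. The difference $\delta_{d-1}-\sum X_iS^i$ lies in the space $\cN_+$ of elements of $\cA_+$ of negative weight. The $y_gT^i$ with $0\le i<\ell(g)$ are a basis of $\cN_+$. The corresponding $y_gS^i$ are independent and lie in $\cN_+$, so they are a basis too. Since $\nu$ vanishes on them, $\nu(\delta_{d-1})=1$.
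\end{proof}

\head{Phase space and flows}

Put $\rho_c(T^{-1}y_g)$ in the block $(i,j)$. Its bracket with $J$ has polynomial part $(\kappa_i-\a^g\kappa_j)\rho_c(y_g)$. So $Y$ is spanned by the $\rho_c(y_g)$ in all blocks $(i,j)$, except for $g=0$ when $i=j$. If $\ve=1$, we add the $k$ copies of $\omega$ in the last column and the $k$ copies of $\nu$ in the last row. In both cases $\dim Y=n(n-1)/m$.

Now let $m=n$ and $J=\rho_c(T)$. Let $\cD$ be the space of elements of $\cA_+$ of weight at most $0$. Consider the operators $L=\p_x-(T+q)$ with $q(x)\in\cD$ traceless, modulo gauge transformations with values in $1+\cN_+$. The Drinfel'd-Sokolov flows on the gauge classes are induced by
$$q_{t_j}=[L,(Q^j)_{\ge0}].$$
Here $Q$ has leading term $T$ and satisfies $[L,Q]=0$ and $Q^n=T^n$, and the subscript denotes the part of non-negative weight. This is the GD hierarchy if $d=n$, and the modified hierarchy if $d=1$ \cite{DS}. Otherwise it is a partially modified hierarchy \cite{GHM}.

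\begin{prop}\label{gauge}
Each gauge class contains exactly one operator $\p_x-(T+u)$ with $u$ taking values in $Y$, and $u$ is a differential polynomial in $q$. In these coordinates the Drinfel'd-Sokolov flows are the flows \eqref{flow}.
\end{prop}

\begin{proof}
The $y_gT^i$ with $0\le i\le\ell(g)$ are a basis of $\cD$. For $i<\ell(g)$ we have $g\ne0$, and \eqref{Ty} gives
$$[T,y_gT^i]\in(\a^{-g}-1)y_gT^{i+1}+RT^i.$$
So $\ad(T)$ is injective on $\cN_+$, and $\cD=R\oplus[T,\cN_+]$ as graded spaces. The first claim now follows from the induction of \cite{DS} (see also \cite[\S4]{TU16}). At step $j$, the weight $-j$ part of the gauge equation determines the weight $-j$ part of $u$ and the weight $-j-1$ part of the gauge transformation. Finally, $\pi_+(Q^j)-(Q^j)_{\ge0}$ lies in $\cN_+$, so the two flows differ by an infinitesimal gauge transformation.
\end{proof}

\begin{eg} {\bf Small cases}\par
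For $d=1$, $c=0$ and $m=n$ we get the Kupershmidt-Wilson hierarchy. For $m=2$, the choices $(d,c,n)=(2,0,2)$, $(1,t\chi,2)$ and $(2,0,3)$ give
$$J+u=\begin{pmatrix}\l&1\\ q&-\l\end{pmatrix},\qquad
\begin{pmatrix}\l&q+t\\ q-t&-\l\end{pmatrix},\qquad
\begin{pmatrix}\l&1&0\\ q_1&-\l&q_2\\ q_3&0&0\end{pmatrix}.$$
These are the KdV, Gardner and Yajima-Oikawa spectral problems.
\end{eg}

\begin{eg} {\bf A restriction between KdV and modified KdV}\par
Let $m=n=2s$ with $s$ odd, and take $d=2$, $c=0$. Set $y=T^{-1}(1-\chi^s)/2$, so that $Ty+yT=1$. In the basis $\chi^{2j},\,y\chi^{2j}$ $(0\le j<s)$ of $R$,
$$J+u=\begin{pmatrix}D\l+A&I\\ B&-D\l+DAD^{-1}\end{pmatrix},\qquad D=\diag(\a^{-2j})_{0\le j<s}.$$
Here $A$ and $B$ are circulant, and $A$ has zero diagonal. All the flows \eqref{flow} preserve this form.
\end{eg}

\section{Classification of the restrictions}\label{s3}

\begin{thm}\label{class} {\bf (Classification Theorem)}\par
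Let $\cL$ be a restriction with vacuum $J$. After conjugation by a constant matrix, $\cL=\cL(\ell,c,k,\ve)$ and $J$ has the form \eqref{vac}. Here $\ell$ is a mixed radix function on $\Z_m$ of type $(d,s)$, with $d$ and $s$ coprime. The data $m,k,\ve,\ell$ are determined by $\cL$ and $J$.
\end{thm}

\begin{proof}
Let $\sigma$, $m$ and $F$ be as in Proposition \ref{cyc}. We first treat a single block, in four Lemmas. In these, $\cB$ is the fixed ring of a ring automorphism of $M_m(K)$ of order $m$ that acts on $K$ as $\sigma$ does. We assume that $\cB$ contains an element $J=a\l+b$, where $a$ has distinct non-zero eigenvalues.

The Brauer group of $F$ is trivial \cite[Ch.~X, \S7]{Ser}, so $\cB\cong M_m(F)$. A simple $\cB$-submodule of $K^m$ is therefore an $F$-form. Choose a non-zero vector $v$ in such a submodule. Index the eigenvalues of $J$ by $\Z_m$ so that $\sigma(\xi_i)=\xi_{i+1}$, and set
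\begin{equation}\label{ell}
p(i)=\deg(P_iv),\qquad \ell(g)=\max_i\big(p(i-g)-p(i)\big).
\end{equation}

\begin{lem}\label{minus}
The function $\ell$ is non-negative and subadditive, and $\ell(0)=0$. The centralizer of $J$ in $\cB$ is $E=\C((J^{-1}))$. There is a $\chi\in\cB$ with $\chi v=v$ and $\deg\chi^g=\ell(g)$ that has the following property. For any $T\in J+\C[[J^{-1}]]$ with $T^m\in F$, the elements $T,\chi$ identify $\cB$ with $\cA$, and the elements of negative degree with $\cA_-$.
\end{lem}

\begin{proof}
The automorphism is conjugation by the semilinear map $\tilde\sigma$ that fixes the chosen form. The vectors $v_i=P_iv$ satisfy $\tilde\sigma v_i=v_{i+1}$, so they are all non-zero. The claims about $\ell$ follow from \eqref{ell}.

The centralizer of $J$ consists of the $\sum\sigma^i(f)P_i$ with $f\in K=\C((\xi_0^{-1}))$, so it is $E$. Define a $K$-linear map by $\chi v_i=v_{i-1}$. It commutes with $\tilde\sigma$, so it lies in $\cB$. Conjugation by $\chi$ acts on $E\cong K$ as $\sigma$. Hence $\chi T=\a T\chi$ and $\cB=\bigoplus E\chi^g$.

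The vectors $\l^{-p(i)}v_i$ are an $\cO$-basis of $\cO^m$. In this basis, the $(i-g,i)$ entry of $\sum f_g(J)\chi^g$ is $f_g(\xi_{i-g})\l^{p(i-g)-p(i)}$. So this element has degree $\max_g(\deg f_g+\ell(g))$.
\end{proof}

The weight and the idempotents $\delta_i\in\C[\chi]$ do not depend on the choice of $T$. The next Lemma adapts the standard normal form of a hereditary order. The point is to reach that form without moving $\cB_-$.

\begin{lem}\label{plus}
Suppose $\cB$ is split. Then $\ell$ is mixed radix of type $(d,s)$, with $d$ and $s$ coprime. There is an isomorphism $\rho:\cA\to\cB$ such that $\rho(\cA_\pm)=\cB_\pm$ and $\rho(T)-J$ is constant.
\end{lem}

\begin{proof}
Let $\cN\supset\cB_-$ be the space of elements of negative weight, and let $\cN_+=\cN\cap\cB_+$. The ideal $\cN'\subset\cN$ of elements of weight less than $-\max\ell$ lies in $\cB_-$. So $\cN_+$ is finite dimensional and nilpotent. We claim that
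\begin{equation}\label{fact}
1+\cN=(1+\cB_-)(1+\cN_+).
\end{equation}
In the affine space $(1+\cN)/(1+\cN')$, the image of the right side is an orbit of a unipotent algebraic group. Such an orbit is closed \cite[Prop.~4.10]{Bor}. It is open because $\cN=\cB_-\oplus\cN_+$. This proves \eqref{fact}.

The algebra of elements of $\cB_+$ of weight at most $0$ has quotient $\bigoplus\C\delta_i$ by the nilpotent ideal $\cN_+$. Lift the $\delta_i$ to orthogonal idempotents $\delta_i'\in\cB_+$ with sum $1$, and set
$$T_1=\sum_i\delta'_{i+1}J\delta'_i\in\cB_+ .$$
Then $T_1-J$ has weight at most $0$, and $T_1\delta_i'=\delta'_{i+1}T_1$. Every element of $\cB$ is a series in the $T_1^j\delta_i'$, so $T_1^m$ is central. Choose the $T$ of Lemma \ref{minus} with $T^m=T_1^m$, and set
$$\gamma=\sum_{i=0}^{m-1}T^i\delta_0\delta_0'T_1^{-i}\in1+\cN .$$
Then $\gamma T_1=T\gamma$ and $\gamma\delta_i'=\delta_i\gamma$. Factor $\gamma=\gamma_-\gamma_+$ by \eqref{fact}. The ring
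$$\cC=\gamma\cB_+\gamma^{-1}=\gamma_-\cB_+\gamma_-^{-1}$$
contains $T$ and the $\delta_i$, and it is complementary to $\cB_-=\cA_-$.

We show that $\cC$ is spanned by monomials $T^j\delta_i$. It contains those with $j\ge0$. After we subtract these, a non-zero element of $\delta_{i'}\cC\delta_i$ is a multiple of $T^{-j}\delta_if$, with $j>0$ and $f\in1+T^{-m}\C[[T^{-m}]]$. Then $\delta_i(f-1)$ lies in $\cC$ and has negative weight. So it is nilpotent, and $f=1$.

Let $\mu(i)\ge0$ be the largest $j$ with $T^{-j}\delta_i\in\cC$. If $\mu(i)>0$, then $\cC$ contains
$$T^{-\mu(i)}\delta_i\,T=T^{1-\mu(i)}\delta_{i-1},\qquad T^{-\mu(i-1)}\delta_{i-1}\,T^{-1}\delta_i=T^{-\mu(i-1)-1}\delta_i .$$
Hence for each $i$,
\begin{equation}\label{saw}
\mu(i)=0\quad\text{or}\quad\mu(i)=\mu(i-1)+1 .
\end{equation}

Counting dimensions in each weight of $\cA=\cC\oplus\cA_-$ shows that $\mu$ and $\ell$ take each value $j$ the same number $n_j$ of times. By \eqref{saw}, $n_0\ge n_1\ge\cdots$. By subadditivity, $H=\ell^{-1}(0)$ is a subgroup and $\ell$ is constant on its cosets. So every $n_j$ is a multiple of $s=n_0$. Therefore $n_j=s$ for $j<d=m/s$, and $n_j=0$ for $j\geq d$.

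By Lemma \ref{radix}, $\ell$ is mixed radix. By \eqref{saw}, there is an $i_0$ such that $\mu(i)$ is the residue of $i-i_0$ modulo $d$. Thus $\cC=T^{i_0}\cA_+T^{-i_0}$. The map
$$\rho(X)=\gamma_-^{-1}T^{i_0}XT^{-i_0}\gamma_-$$
sends $\cA_\pm$ onto $\cB_\pm$, so $d$ and $s$ are coprime by Theorem \ref{split}. Finally, $\rho(T)-J$ lies in $\cB_+$ and has degree at most $0$.
\end{proof}

Set $g_*=\sum(m_i-1)g_i$. Then $\ell(g)+\ell(g_*-g)=\ell(g_*)=d-1$ for all $g$. By \eqref{yy},
\begin{equation}\label{top}
y_{g_*-g}\,y_g,\quad y_g\,y_{g_*-g}\ \in\ \C^*y_{g_*}.
\end{equation}

\begin{lem}\label{free}
Let $V$ be a faithful left or right $R$-module of dimension $m$. Let $A$ be an invertible diagonalizable operator on $V$ such that $y_g$ maps each eigenspace $V_\kappa$ into $V_{\a^{-g}\kappa}$. Then $V$ is freely generated by an eigenvector of $A$.
\end{lem}

\begin{proof}
Some eigenvector is not killed by $y_{g_*}$. By \eqref{top} it is killed by no $y_g$. Its $m$ images have distinct eigenvalues, so they are a basis.
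\end{proof}

\begin{lem}\label{block}
Suppose $\cB$ is split. After a constant conjugation, $\cB=\rho_c(\cA)$ and $J\in\kappa\rho_c(T)+\rho_c(R)$ for some $c\in R$ and $\kappa\ne0$.
\end{lem}

\begin{proof}
The constants in $\cB$ are $\rho(R)$. By \eqref{Ty}, Lemma \ref{free} applies to $\C^m$ and $a$. Let $w$ be a free generator, with $aw=\kappa w$. Compose $\rho$ with the automorphism $T\mapsto\kappa^{-1}T$, $\chi\mapsto\chi$ of $\cA$, which preserves $\cA_\pm$. Now $\rho(T)w=\l w-\rho(c)w$ for some $c\in R$. With $S=T+c$, we get
$$\rho\Big(\sum X_iS^i\Big)w=\sum\l^i\rho(X_i)w,\qquad X_i\in R.$$
So the constant isomorphism $y\mapsto\rho(y)w$ intertwines $\rho_c$ and $\rho$.
\end{proof}

We return to $\hL\subset M_n(K)$. The sum of the $P_i$ over an orbit of $\sigma$ lies in $\hL$, and so does its constant term. These constant idempotents give a decomposition $\C^n=V_1\oplus\dots\oplus V_k\oplus V_*$, with $\dim V_i=m$ and $\dim V_*=\ve$. Each block $\hL_{ij}$ is a split $F$-form of $\Hom(V_j,V_i)\otimes K$. Let $J^{(i)}=a^{(i)}\l+b^{(i)}\in\hL_{ii}$ be the diagonal blocks of $J$. By Lemma \ref{block}, we may assume that $V_1=R$ and $\hL_{11}=\rho_c(\cA)$.

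Let $W_{ij}$ be the space of constants in $\hL_{ij}$. If $i\le k$ and $X\in\hL_{ij}$ has degree $N$, then $\pi_+((J^{(i)})^{-N}X)\in W_{ij}$. By induction, $X$ is uniquely a series $\sum_t(J^{(i)})^tw_t$ with $w_t\in W_{ij}$. Hence
$$m\dim_\C W_{ij}=\dim_F\hL_{ij}.$$
If $j\le k$, there is a similar expansion with powers of $J^{(j)}$ on the right.

For $i\le k$, the space $W_{i1}$ is thus a right $R$-module of dimension $m$. It is faithful, because an element that kills $W_{i1}$ kills $\hL_{i1}$. The operator
$$w\mapsto a^{(i)}w(a^{(1)})^{-1}=\pi_+\big(J^{(i)}w(J^{(1)})^{-1}\big)$$
preserves $W_{i1}$. By Lemma \ref{free}, $W_{i1}=w_iR$ for an eigenvector $w_i$. Then $\hL_{i1}=w_i\hL_{11}$. Since $\hL_{i1}$ spans its block over $K$, the map $w_i:V_1\to V_i$ is invertible. Use it to identify $V_i$ with $V_1$. Then $\hL_{ij}=\rho_c(\cA)$ for $i,j\le k$, and $a^{(i)}=\kappa_ia_0$. So $J$ has the form \eqref{vac}. If $\ve=0$, this shows that $\cL=\cL(\ell,c,k,0)$.

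If $\ve=1$, then $W_{1*}$ is a line $\C y\subset V_1=R$, and $\hL_{1*}=\cA y$ under \eqref{ident}. This space has dimension $m$ over $F$, so $y$ has rank one. The line is stable under $R$, so it is killed by the nilpotent elements $y_g$ with $\ell(g)>0$. By \eqref{yy} and \eqref{top}, $y$ is a combination of the $y_g$ with $\ell(g)=d-1$. Thus $y=T^{1-d}\eta$, where $\eta$ is supported on $d-1+d\Z_m$. Rank one means that the support is a single point. So $y$ is a multiple of $T^{jd}\omega T^{-jd}$ for some $j$.

The automorphism $\theta(X)=T^{-jd}XT^{jd}$ preserves $\cA_\pm$ and fixes $T$. Its restriction to $R$ is a constant matrix that conjugates $\rho_c(X)$ to $\rho_{\theta(c)}(\theta(X))$. Applying it in each block, we may assume that $y=\omega$. Then $\hL V_*=U^k\oplus F$. So $\hL$ lies in the stabilizer of this form, and the two are equal by dimension.

It remains to show that $\ell$ is determined, since $m=[K:F]$, $k$ and $\ve$ clearly are. In a diagonal block, call $\chi'\in\cB$ {\it adapted\/} if $\chi'^m=1$ and conjugation by $\chi'$ sends $J$ into $\a J+\C[[J^{-1}]]$. Two adapted elements differ by a factor in $\C((J^{-1}))$ of norm one, hence of degree zero. So the numbers $\deg\chi'^g$ depend only on $\cB$ and $J$.

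In the model, a diagonal block of $J$ is $\rho_c(\kappa T+u)$ with $u\in R$. For $g\ne0$, the map $\ad(T)$ sends $T^{j-1}\chi^g$ to a non-zero multiple of $T^j\chi^g$. Successive conjugations therefore give $M\in1+\cA_-$ with $M^{-1}(\kappa T+u)M\in E$. Then $\chi'=\rho_c(M\chi M^{-1})$ is adapted, and $\deg\chi'^g=\ell(g)$.
\end{proof}

\section{Orderings of the eigenvalues}\label{s4}

Let $a_1,\dots,a_n$ be an ordering of the $n$-th roots of unity, and let $\a=e^{2\pi i/n}$. Define $\pos:\Z_n\to\{0,\dots,n-1\}$ by $\pos(g)=j-1$ if $a_j=a_1\a^g$.

\begin{thm}\label{order} {\bf (Ordering Theorem)}\par
The algebra $\cL^a$ of Example \ref{ord} is split if and only if $\pos$ is subadditive, or equivalently, a mixed radix function. Its hierarchy is then equivalent to the GD hierarchy by an invertible differential polynomial change of variables. The number $N(n)$ of such orderings with $a_1=1$ satisfies
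$$N(1)=1,\qquad N(n)=\sum_{q\mid n,\ q<n}q\,\varphi(n/q)\,N(q),$$
where $\varphi$ is Euler's function.
\end{thm}

\begin{proof}
Let $F=\C((\l^{-n}))$ and $\cB=\phi^{-1}M_n(F)\phi=\cL^a\oplus F$. We apply Lemma \ref{minus} with $T=J$, $\xi_i=a_1\a^i\l$, and $v=e_n\in\phi^{-1}F^n$.

The row eigenvector of $J$ for $a_j\l$ with $j$-th entry $1$ has degree zero. Its last entry is $\prod_{t>j}((a_j-a_t)\l)^{-1}$. So $p(i)=\pos(i)+1-n$, and
$$\ell(g)=\max_i\big(\pos(i-g)-\pos(i)\big)\ge\pos(-g).$$
Equality holds for all $g$ if and only if $\pos$ is subadditive.

Suppose $\cL^a$ is split. By Lemma \ref{plus}, $\ell$ is mixed radix. It vanishes only at $0$, so it is a bijection onto $\{0,\dots,n-1\}$. So is $g\mapsto\pos(-g)$, and equality must hold.

Conversely, suppose $\pos$ is subadditive. Then $\ell$ is mixed radix of type $(n,1)$ by Lemma \ref{radix}. The map $f\mapsto f(J)e_n$ identifies the $\cA$-module $E$ with $\phi^{-1}F^n$, and $\C[T]$ with $\phi^{-1}\C[\l^n]^n$. Hence $\cA_+=\phi^{-1}M_n(\C[\l^n])\phi$ consists of polynomials. By Theorem \ref{split}, $\cB$ is split. Proposition \ref{gauge} gives the equivalence with GD.

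The chain $H_i$ and the generators $g_i$ can be read off from $\pos$. If $H_{r-1}$ has order $q$, there are $N(q)$ choices on $H_{r-1}$ and $q\,\varphi(n/q)$ choices for $g_r$.
\end{proof}

\begin{eg} {\bf The KdV and KdV-II orderings}\par
The $n\times n$ KdV hierarchy has $r=1$ and $g_1=1$. For even $n\ge4$, the KdV-II hierarchy has $r=2$ and $(g_1,g_2)=(2,1)$. If $n$ is prime, only geometric progressions give splittings. For $n=4$ and $a_1=1$, exactly two orderings fail, namely $(1,i,-i,-1)$ and $(1,-i,i,-1)$. For $n=8$, the exponents $0,4,2,6,1,5,3,7$ give a splitting with $r=3$.
\end{eg}

\head{Other simple Lie algebras}

Let $\cG$ be a complex simple Lie algebra of rank $r$ and Coxeter number $h$. Let $\cG=\bigoplus\cG_i$ be the grading by height, with grading element $\check\rho$. Let $N_\pm$ be the corresponding maximal unipotent subgroups of the adjoint group. Let $b$ be the sum of the simple root vectors, and $e_0$ a lowest root vector.

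The analogue of an ordering is a choice of $a\in\cG_0$ and $\phi_1\in N_-$ with $\Ad(\phi_1^{-1})(e_0+b)=a+b$. Then $\phi=\l^{-\check\rho}\phi_1\l^{\check\rho}$ is polynomial, and $\Ad(\phi^{-1})(e_0\l^h+b)=a\l+b$.

\begin{thm}\label{other}
If $\cG$ is not of type $A$, then $\Ad(\phi^{-1})\,\cG((\l^{-h}))$ is not split for any choice of $a$ and $\phi_1$.
\end{thm}

\begin{proof}
Let $\zeta=e^{2\pi i/h}$. We use the following results of Kostant \cite{Kos}. The element $e_0+b$ is regular semisimple, and $\Ad(\zeta^{\check\rho})$ acts on its centralizer as a Coxeter element. A Coxeter element fixes no non-zero vector, and it has $r$ orbits on the roots, each of size $h$.

Suppose the algebra is split. Consider its elements of the form $\sum_i\l^{-2-i}X_i$ with $X_i\in\cG_i$. This subspace is stable under $\pi_+$, and setting $\l=1$ identifies it with $W=\Ad(\phi_1^{-1})(\cG_{-2}\oplus\cG_{h-2})$. So
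$$W=(W\cap\cG_{\le-2})\oplus(W\cap\cG_{\ge-1}).$$
The first summand is $\Ad(\phi_1^{-1})\cG_{-2}$, of dimension $r-1$.

Since $a$ is regular, $a+b=\Ad(\gamma)a$ with $\gamma\in N_+$. The automorphism $\Ad(\gamma^{-1}\phi_1^{-1}\zeta^{\check\rho}\phi_1\gamma)$ has order $h$ and acts on $\cG_0$ as a conjugate $w$ of a Coxeter element. Its $\zeta^{-2}$-eigenspace is $\Ad(\gamma^{-1})W$. This space is the direct sum of a subspace of $\cG_0$ and one line for each orbit of $w$. Each line has a non-zero component in every root space of its orbit. Since $\gamma$ preserves $\cG_{\ge-1}$, counting dimensions shows that one orbit has all heights at least $-1$.

Let $O$ be the negative of that orbit, and let $\Sigma$ be the set of positive roots in $O$. These are simple roots. The sum of $O$ is fixed by $w$, so it is zero. Hence the supports of the negative roots in $O$ partition $\Sigma$. Recall that $h=2r-2$ for $D_r$ $(r\ge4)$, that $h=2r$ for $B_r$, $C_r$ $(r\ge2)$ and $E_6$, and that $h>2r$ in the remaining cases.

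Suppose $O\ne-O$. Then every negative root in $O$ has support of size at least two, so $h\le3|\Sigma|/2\le3r/2$. This leaves only $D_4$, where $w^3=-1$ gives a contradiction.

So $O=-O$, which gives $O=\Sigma\cup-\Sigma$ and $|\Sigma|=h/2\le r$. The powers of $w$ permute the pairs $\pm\beta$, $\beta\in\Sigma$, transitively. So the roots in $\Sigma$ have equal length, and the vertices of the subdiagram $\Sigma$ have equal valence. The valence is at most one, because the subdiagram is a forest. This excludes $B_r$, $C_r$ and $E_6$, where $\Sigma$ would be the whole diagram.

For $D_r$, the one vertex missing from $\Sigma$ must be the branch vertex. Then all vertices of $\Sigma$ are isolated, so $r=4$ and $(\beta,w\beta)\in\{0,\pm2\}$ for $\beta\in O$. But in suitable coordinates $w$ is
$$\epsilon_1\mapsto\epsilon_2\mapsto\epsilon_3\mapsto-\epsilon_1,\qquad\epsilon_4\mapsto-\epsilon_4 .$$
Its orbits are represented by $\epsilon_1\pm\epsilon_2$ and $\epsilon_1\pm\epsilon_4$, and $(\beta,w\beta)=\pm1$ for each of these. This contradiction completes the proof.
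\end{proof}

\begin{rem}
Theorem \ref{other} concerns the reality condition only. It does not exclude the more general splittings, defined by a linear operator $B$, that are proposed at the end of \cite[\S2]{TU11}. Theorem \ref{class} does not decide which values of $c$ give conjugate algebras. It also does not cover automorphisms involving the transpose when $n\geq3$, since these fix only the odd members of the vacuum sequence. We leave open the classification for such automorphisms and for the other simple Lie algebras.
\end{rem}

\end{document}
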